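\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{Prescribing Morse scalar curvatures:\\ a short proof of simple blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\begin{abstract}
\noindent Malchiodi and Mayer proved that, in dimension at least five and for a generic Morse
curvature, subcritical solutions with bounded energy and vanishing weak limit have only isolated
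simple blow-ups. We give a short proof, which rests on Green's representation formula and on
truncating the solution at a multiple of a bubble. It needs no finite-dimensional reduction, no
linearized operator and no expansion of the energy. It also gives the exact blow-up rate and
two-sided pointwise bounds.

\medskip
\noindent{\it Key Words:} Prescribed scalar curvature, subcritical equations, isolated simple
blow-up, Pohozaev identity.
\end{abstract}
}

\tableofcontents

\section{Introduction}

Let $(M,g_0)$ be a closed connected Riemannian manifold of dimension $n\geq 3$, with scalar
curvature $R$ and conformal Laplacian
\[
L=-c_n\Delta+R,\qquad c_n=\frac{4(n-1)}{n-2}.
\]
A function $K$ is the scalar curvature of the metric $u^{\frac{4}{n-2}}g_0$ exactly when
$Lu=Ku^{\frac{n+2}{n-2}}$. This equation is critical for Sobolev's embedding, and Kazdan and
Warner \cite{KW} found that it may have no positive solution. A classical way to study it is to
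solve first
\begin{equation}\label{eq:main}
Lu=Ku^{p},\qquad u>0,\qquad p=\frac{n+2}{n-2}-\tau,
\end{equation}
for small $\tau>0$, and then to classify the solutions which diverge as $\tau\to0$. One usually
takes for $K$ a positive Morse function with
\begin{equation}\label{eq:nd}
\Delta K(x)\neq0\quad\text{whenever}\quad\nabla K(x)=0 .
\end{equation}
Bahri and Coron \cite{BC} obtained an existence criterion on $S^3$ for such functions. The
blow-up analysis on $S^3$ and $S^4$ was carried out in \cite{CGY}, \cite{Li1}, \cite{Li2},
\cite{SZ}, where blow-ups were shown to be of the following type, introduced by Schoen.

\begin{definition}\label{d:simple}
Let $u_m$ solve \eqref{eq:main} with $p=p_m$. A point $\bar x$ is a \emph{blow-up point} if
$u_m(\xi_m)\to\infty$ for some $\xi_m\to\bar x$. It is \emph{isolated simple} if the $\xi_m$ can
be chosen to be local maxima of $u_m$ and there are $r_0,C>0$ such that, for large $m$,
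\begin{enumerate}[label=(\alph*)]
\item $u_m\leq C\,d(\xi_m,\cdot)^{-\frac{2}{p_m-1}}$ on $B_{r_0}(\xi_m)$;
\item $r^{\frac{2}{p_m-1}}\,\bar u_m(r)$ has exactly one critical point in $(0,r_0)$, where
$\bar u_m(r)$ is the mean of $u_m$ on $\partial B_r(\xi_m)$.
\end{enumerate}
\end{definition}

In high dimensions blow-up can be much more complicated, and the energy can diverge \cite{CL}.
Malchiodi and Mayer \cite{MM1} discovered that for $n\geq5$ simplicity is restored if the energy
is bounded and the weak limit is zero. Their theorem underlies the classification in \cite{MM2}
and the existence results in \cite{MM3}. Our purpose is to prove it by a short argument. To
state it, set
\begin{equation}\label{eq:bubble}
\delta_{a,\mu}=\Big(\frac{\mu}{\mu^2+d(a,\cdot)^2}\Big)^{\frac{n-2}{2}}
\qquad\text{for } a\in M,\ \mu>0.
\end{equation}

\begin{thm}\label{t:main}
Assume that $n\geq5$, that $(M,g_0)$ has positive Yamabe invariant, and that $K$ is a smooth
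positive Morse function with \eqref{eq:nd}. Let $u_m$ solve \eqref{eq:main} with
$0\leq\tau_m\to0$, and suppose that $(u_m)$ is bounded in $W^{1,2}(M)$ and converges weakly to
zero. Then along a subsequence there are $k\geq1$ distinct critical points $x_1,\dots,x_k$ of
$K$ with $\Delta K(x_i)<0$, points $a_{i,m}\in M$ and scales $\mu_{i,m}\to0$ such that the
following holds.
\begin{enumerate}[label=(\roman*)]
\item $d(a_{i,m},x_i)=O(\mu_{i,m})$ and
$\displaystyle\frac{\tau_m}{\mu_{i,m}^2}\longrightarrow
-\frac{2}{(n-2)^2}\frac{\Delta K(x_i)}{K(x_i)}$.
\item With $\delta_{i,m}=\delta_{a_{i,m},\mu_{i,m}}$ and
$\alpha_i=\big(4n(n-1)/K(x_i)\big)^{\frac{n-2}{4}}$,
\[
\frac1C\sum_{i}\delta_{i,m}\leq u_m\leq C\sum_{i}\delta_{i,m}\ \text{ on } M,
\qquad
\Big\|u_m-\sum_{i}\alpha_i\delta_{i,m}\Big\|_{W^{1,2}}\longrightarrow0 .
\]
\item The blow-up points are $x_1,\dots,x_k$, and each of them is isolated simple.
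\end{enumerate}
\end{thm}

\begin{remark}
This contains Theorem 1 of \cite{MM1}, whether ``isolated simple'' is read as one bubble per
point in the $W^{1,2}$-decomposition, as in Remark 1.1 there, or as in
Definition \ref{d:simple}. The dilation parameter of \cite{MM1} is $\lambda=1/\mu$. By (i) no
such sequence exists with $\tau_m=0$. Theorem 2 of \cite{MM1} gives in addition gradient bounds
for functions which are not solutions, and higher-order expansions of the parameters. We neither
use nor reprove these.
\end{remark}

\begin{remark}
The relation of our argument to earlier work is as follows.
\begin{enumerate}[label=(\alph*)]
\item The proof in \cite{MM1} extends Struwe's decomposition \cite{St} to varying exponents,
projects onto sums of bubbles following Bahri \cite{Ba}, controls the remainder through the
second variation, and expands the gradient of the energy in all parameters. The same scheme is
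used in \cite{AB} for half spheres and in \cite{ABE} for non-zero weak limits on spheres. None
of these steps occurs here. We do keep two ideas of \cite{MM1}: the bubbles are treated from the
most to the least concentrated, and the Morse condition separates bubbles of comparable size.
The first part of Section \ref{s:proof} is a condensed form of their cascade of estimates.
\item For critical equations with constant $K$, pointwise bounds by sums of bubbles are due to
Druet, Hebey and Robert \cite{DHR}. Other proofs and extensions are in \cite{DH}, \cite{Pr},
\cite{CP}, and Druet \cite{Dr} combined such bounds with Pohozaev identities. We do not quote
this theory. The bound we need is proved in Proposition \ref{p:blowup}, by an argument which we
have not found in the literature. Splitting a solution into a controlled part and a part
estimated in the critical norm goes back to \cite{BK}, see also \cite{DS}.
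\item A Pohozaev identity in integral form, with the source split between a ball and its
complement, was used by Jin, Li and Xiong \cite{JLX}. We split it along a level set of
$u/\delta_{a,\mu}$ instead. The cancellation of curvature terms in Section \ref{s:bal} is the
one known from Aubin's work \cite{Au}. The final rescaling in Section \ref{s:proof} is standard,
cf.\ \cite{Li1}.
\end{enumerate}
\end{remark}

Let us describe the method. Write $G=L^{-1}$ and $q=\frac{n+2}{n-2}$. The basic observation is
that if a set $E$ carries a vanishing part of the volume $\int\delta^{q+1}$ of a bubble
$\delta$, then $G(\one_E\delta^q)=o(\delta)$ \emph{uniformly on $M$}. We use this twice.

First, let $\sigma$ be the sum of a maximal family of bubbles of $u$. For a large constant
$\Lambda$ the excess $z=(u-\Lambda\sigma)_+$ then satisfies $z\leq CG(z^q)$. If $z$ were not
zero, its maximum point would carry one more bubble. Hence $u\leq\Lambda\sigma$.

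Second, we write a Pohozaev identity for a single bubble $\delta$ on the set
$\{u\leq\Lambda\delta\}$. This set avoids the cores of all other bubbles, whatever their
configuration, and the terms due to the truncation are negligible. We obtain a relation of the
form
\[
\tau+c\,\Delta K(a)\,\mu^2+\text{(a non-negative interaction)}\approx0,
\]
up to errors caused by more concentrated bubbles. Only the sign and the order of the interaction
matter, so it never has to be computed.

\medskip

Section \ref{s:prel} fixes notation and lists the integral estimates we need. The pointwise
bound is proved in Section \ref{s:bu} and the Pohozaev relations in Section \ref{s:bal}.
Section \ref{s:proof} deduces Theorem \ref{t:main}. The appendix contains the proof of
Lemma \ref{l:int} and two explicit constants.

\section{Setting and preliminaries}\label{s:prel}

The hypotheses of Theorem \ref{t:main} are in force from now on. We put
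\[
\gamma=\frac{n-2}{2},\qquad q=\frac{n+2}{n-2},\qquad 2^*=q+1,\qquad f=Ku^p,\qquad
U(y)=(1+|y|^2)^{-\gamma}.
\]
Apart from Sobolev's embedding, interior elliptic estimates and normal coordinates, we use two
classical facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} As the Yamabe invariant is positive, $\int\psi L\psi$ is comparable to
$\|\psi\|^2_{W^{1,2}}$, and $L$ has a symmetric Green's function with
\[
C^{-1}d(x,y)^{2-n}\leq G(x,y)\leq C\,d(x,y)^{2-n},\qquad |\nabla_xG(x,y)|\leq C\,d(x,y)^{1-n},
\]
see \cite[Appendix A]{DHR}. We write $G\psi=\int G(\cdot,y)\psi(y)\,dy$, so that $u=Gf$.
\item\label{F2} Let $\kappa>0$, and let $0\leq V\not\equiv0$ be a weak solution of
$-c_n\Delta V=\kappa V^q$ on $\R^n$ with $V\in L^{2^*}$ and $\nabla V\in L^2$. Then $V$ is
smooth \cite{Tr}, and by \cite{CGS} it equals $\alpha\,t^{-\gamma}U((\cdot-y_0)/t)$ for some
$y_0\in\R^n$ and $t>0$, where $\kappa\alpha^{q-1}=4n(n-1)$.
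\end{enumerate}

\noindent{\bf Notation.} We omit the index $m$, and all statements are meant for large $m$. The
constants in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on the sequence, but not on $m$ or on
the point of $M$. Integrals without a domain are over $M$.

A \emph{pair} $(a,\mu)$ is a sequence of points $a\in M$ and of scales $\mu\to0$. To it we
attach
\[
\rho=\big(\mu^2+d(a,\cdot)^2\big)^{\frac12},\qquad \delta=\delta_{a,\mu}=\mu^\gamma\rho^{2-n},
\qquad \tilde\psi(y)=\mu^\gamma\psi(\exp_a(\mu y))\ \text{ for functions $\psi$ on $M$}.
\]
Thus $\tilde\delta=U$ on bounded sets, where the rescaled metrics $\tilde g$ converge smoothly to
the Euclidean one. We have $|\nabla\delta|\lesssim\delta/\rho$ and, since $n\geq5$,
\begin{equation}\label{eq:moments}
\int\delta+\int\delta^q\lesssim\mu^\gamma,\qquad \int\delta^2\lesssim\mu^2,\qquad
\int\rho^s\delta^{2^*}\lesssim\mu^s\quad\text{for } 0\leq s\leq3 .
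\end{equation}
A sequence of sets $E\subset M$ is \emph{$\delta$-negligible} if $\int_E\delta^{2^*}\to0$.
Equivalently, the measure of the rescaled sets tends to zero in each bounded part of $\R^n$. Two
pairs $(a_i,\mu_i)$ and $(a_j,\mu_j)$ are \emph{orthogonal} if
\[
\frac{\mu_i}{\mu_j}+\frac{\mu_j}{\mu_i}+\frac{d(a_i,a_j)^2}{\mu_i\mu_j}\longrightarrow\infty,
\]
and their \emph{interaction} is $\e_{i,j}=\int\delta_i\delta_j^q$.

\begin{lemma}\label{l:int}
For every pair, uniformly on $M$,
\begin{enumerate}[label=(\roman*)]
\item $G(\delta^q)\simeq\delta$;
\item $\int d(\cdot,y)^{1-n}\rho(y)\,\delta(y)^q\,dy\lesssim\mu\,\delta/\rho$, and hence
$|\nabla G\psi|\lesssim\delta/\rho$ if $|\psi|\lesssim\delta^q$;
\item $G(\one_E\delta^q)=o(\delta)$ if $E$ is $\delta$-negligible.
\end{enumerate}
For two orthogonal pairs and each fixed $A\geq1$,
\begin{enumerate}[label=(\roman*),start=4]
\item $\e_{i,j}\simeq\e_{j,i}$, and $\int_E\delta_i\delta_j^q=o(\e_{i,j})$ if $E$ is
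$\delta_j$-negligible;
\item $B_{A\mu_i}(a_i)$ is $\delta_j$-negligible if $\mu_i\lesssim\mu_j$;
\item $\{\delta_j\leq A\delta_i\}$ is $\delta_j$-negligible.
\end{enumerate}
\end{lemma}

The proof is in the appendix. We also note that, by \ref{F1} and H\"older's inequality, for
$\psi\geq0$ and all $r>0$
\begin{equation}\label{eq:split}
\int_{B_r(x)}G(x,\cdot)\,\psi\lesssim r^2\|\psi\|_{L^\infty},\qquad
\int_{M\setminus B_r(x)}G(x,\cdot)\,\psi\lesssim r^{-\gamma}\|\psi\|_{L^{\frac{2n}{n+2}}} .
\end{equation}
This lets us replace $p$ by $q$ in all inequalities.

\begin{lemma}\label{l:tau}
We have $u^\tau\simeq1$ on $M$, and therefore $f\simeq u^q$.
\end{lemma}

\begin{proof}
Let $N=\max u$. Since $f$ is bounded in $L^{\frac{2n}{n+2}}$, \eqref{eq:split} gives
$N\leq C(r^2N^p+r^{-\gamma})$ for all $r>0$. Choosing $r^{-\gamma}=N/(2C)$ we find
$N\lesssim N^{1-\tau}$, that is $N^\tau\lesssim1$. Next,
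$\|u\|_{W^{1,2}}^2\simeq\int fu\lesssim\|u\|_{W^{1,2}}^{p+1}$ implies $\int fu\gtrsim1$. Hence
$\min u\gtrsim\int f\gtrsim1/N$, and so $u^{-\tau}\lesssim N^\tau\lesssim1$.
\end{proof}

\section{Blow-up analysis}\label{s:bu}

We call a pair $(a,\mu)$ a \emph{bubble of $u$}, of height $\alpha>0$, if $\tilde u\to\alpha U$
in $L^1_{loc}(\R^n)$. In that case $\{u>T\delta\}$ is $\delta$-negligible for each $T>\alpha$.

\begin{lemma}\label{l:profile}
\begin{enumerate}[label=(\roman*)]
\item Suppose that the rescaling of $u$ at a pair $(b,\nu)$ does not tend to zero in
$L^1_{loc}$. Then along a subsequence $u$ has a bubble $(a,\mu)$ with $\mu\simeq\nu$ and
$d(a,b)\lesssim\nu$.
\item Every bubble of $u$ satisfies $u\gtrsim\delta$ on $M$ and
\begin{equation}\label{eq:height}
K(a)\,\mu^{\gamma\tau}\alpha^{q-1}\longrightarrow4n(n-1).
\end{equation}
In particular $\mu^\tau\simeq1$ and $\alpha^{q-1}\geq4n(n-1)/\max K$.
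\end{enumerate}
\end{lemma}

\begin{proof}
The rescaling at $(b,\nu)$ solves
$-c_n\Delta_{\tilde g}\tilde u+\nu^2R\,\tilde u=\nu^{\gamma\tau}K\tilde u^p$. The norms
$\|\nabla\tilde u\|_{L^2}$ and $\|\tilde u\|_{L^{2^*}}$ on any fixed ball are eventually bounded
by a constant independent of the ball. Along a subsequence
$\nu^{\gamma\tau}K(b)\to\kappa\geq0$, and $\tilde u\to V\not\equiv0$ weakly in $W^{1,2}_{loc}$
and strongly in $L^s_{loc}$ for $s<2^*$. Then $-c_n\Delta V=\kappa V^q$, and $\kappa>0$ because
no non-zero harmonic function lies in $L^{2^*}(\R^n)$. So \ref{F2} applies, and
$a=\exp_b(\nu y_0)$, $\mu=t\nu$ is a bubble. This proves (i).

The same passage to the limit at a given bubble yields \eqref{eq:height}. Finally
$d(x,y)\leq2\rho(x)$ for $y\in B_\mu(a)$, whence by Lemma \ref{l:tau} and Fatou's lemma
\[
u(x)=Gf(x)\gtrsim\rho(x)^{2-n}\int_{B_\mu(a)}u^q\gtrsim\rho(x)^{2-n}\mu^\gamma=\delta(x).\qedhere
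\]
\end{proof}

\begin{proposition}\label{p:blowup}
Along a subsequence $u$ has $k\geq1$ pairwise orthogonal bubbles $(a_i,\mu_i)$ such that
\[
u\simeq\sigma:=\delta_1+\dots+\delta_k\qquad\text{on } M .
\]
\end{proposition}

\begin{proof}
Consider $k$ pairwise orthogonal bubbles, of heights $\alpha_i$. The sets
$\{\delta_i>\delta_j\text{ for all }j\neq i\}$ are disjoint, and by Lemma \ref{l:int} (vi) the
$i$-th one has $\delta_i$-negligible complement. Fatou's lemma gives
\[
\liminf\int u^{2^*}\geq\sum_i\alpha_i^{2^*}\int_{\R^n}U^{2^*}.
\]
As the heights are bounded from below, $k$ is bounded. We pass to a subsequence carrying such a
family with the largest possible $k\geq0$, and put $\sigma=0$ if $k=0$. By
Lemma \ref{l:profile} it suffices to show that $u\lesssim\sigma$, which also forces $k\geq1$.

Fix $T>0$ larger than all the $\alpha_i$. Then $E=\{u>T\sigma\}$ is $\delta_i$-negligible for
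every $i$. For a constant $\Lambda>T$ let $z=(u-\Lambda\sigma)_+$. We have $u\leq T\sigma$
outside $E$ and $u\leq\Lambda\sigma+z$ in $E$, so
\[
f\leq C\sum_i\big(T^q+\Lambda^q\one_E\big)\delta_i^q+Cz^q
\]
with $C$ independent of $\Lambda$. Applying $G$ and Lemma \ref{l:int} (i), (iii) we obtain
\[
u\leq\big(C_0+o(1)\big)\sigma+C\,G(z^q),
\]
where $C_0$ does not depend on $\Lambda$. Fixing $\Lambda>\max\{C_0,T\}$ we conclude that
\begin{equation}\label{eq:z}
z\leq C\,G(z^q)\qquad\text{on } M.
\end{equation}

Suppose that $z\not\equiv0$ along a subsequence. Let $b$ be a maximum point of $z$ and define
$\nu>0$ by $z(b)=\nu^{-\gamma}$. Since $z\leq u$ is bounded in $L^{2^*}$, \eqref{eq:split} shows
that $B_{\nu/A}(b)$ and $M\setminus B_{A\nu}(b)$ contribute at most
$C(A^{-2}+A^{-\gamma})\nu^{-\gamma}$ to $G(z^q)(b)$. For a large fixed $A$ this can be absorbed
in \eqref{eq:z}. On the remaining annulus $G(b,\cdot)\lesssim\nu^{2-n}$ and
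$z^{q-1}\leq\nu^{-2}$. Therefore
\begin{equation}\label{eq:mass}
\int_{B_{A\nu}(b)}z\gtrsim\nu^{n-\gamma}.
\end{equation}
The weak limit being zero, $z\leq u\to0$ in $L^1(M)$, and so $\nu\to0$. By \eqref{eq:mass} and
Lemma \ref{l:profile} (i), a subsequence has a bubble with scale comparable to $\nu$ and centre
within $O(\nu)$ of $b$. As $k$ is maximal, this bubble fails to be orthogonal to some
$(a_i,\mu_i)$. Along a further subsequence we thus have $\nu\simeq\mu_i$ and
$d(b,a_i)\lesssim\mu_i$. But rescaling at $(a_i,\mu_i)$ gives
$\tilde z\leq(\tilde u-\Lambda U)_+\to0$ in $L^1_{loc}$, because $\Lambda>\alpha_i$. This
contradicts \eqref{eq:mass}. Hence $z\equiv0$, that is $u\leq\Lambda\sigma$.
\end{proof}

\section{Truncation and balancing conditions}\label{s:bal}

Passing to a subsequence, we assume that $\mu_1\leq\dots\leq\mu_k$ and that all ratios
$\mu_i/\mu_j$ converge in $[0,\infty]$. Let
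\[
\e_i=\sum_{j\neq i}\e_{i,j},\qquad \e_i^-=\sum_{j\,:\,\mu_j=o(\mu_i)}\e_{i,j}.
\]
So $\e_i^-$ is the interaction of the $i$-th bubble with the much more concentrated ones.

\begin{proposition}\label{p:bal}
For every $i$ we have
\begin{equation}\label{eq:T}
\mu_i|\nabla K(a_i)|\lesssim\mu_i^2+\e_i,
\end{equation}
and there are non-negative numbers $I_i\simeq\e_i$ such that
\begin{equation}\label{eq:D}
\tau+\frac{2}{(n-2)^2}\frac{\Delta K(a_i)}{K(a_i)}\,\mu_i^2+I_i
=O(\e_i^-)+o\big(\tau+\mu_i^2+\e_i\big).
\end{equation}
\end{proposition}

In the rest of this section $i$ is fixed, and we drop it from
$a_i,\mu_i,\alpha_i,\rho_i,\delta_i$. Choose a constant $\Lambda$ with
$u\leq\frac{\Lambda}{2}\sigma$ and set
\[
E=\{u>\Lambda\delta\},\qquad w=\min\{u,\Lambda\delta\},\qquad
f_0=\one_{M\setminus E}f,\qquad f_1=\one_Ef,\qquad \phi=Gf_0 .
\]

\begin{lemma}\label{l:trunc}
\begin{enumerate}[label=(\roman*)]
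\item $w\simeq\phi\simeq\delta$, \ $w^\tau\simeq1$, \ $f_0\lesssim\delta^q$ \ and \
$|\nabla\phi|\lesssim\delta/\rho$.
\item $\tilde w\to\alpha U$ locally in measure, and $\tilde\phi\to\alpha U$ in $C^1_{loc}$.
\item $\displaystyle\int_E\delta^{2^*}=o(\e_i)$, \quad
$\displaystyle\int f_1\delta\simeq\e_i$, \quad
$\displaystyle\int f_1\delta\,\frac{\mu}{\rho}\lesssim\e_i^-+o(\e_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma'=\sigma-\delta$. On $E$ we have
$\Lambda\delta<u\leq\frac\Lambda2(\delta+\sigma')$, so $\delta<\sigma'$ and $u\simeq\sigma'$
there. Outside $E$ we have $\sigma\lesssim u\leq\Lambda\delta$. Thus
\[
f_0\simeq\one_{M\setminus E}\,\delta^q,\qquad f_1\simeq\one_E\sum_{j\neq i}\delta_j^q,
\]
and by Lemma \ref{l:int} (vi) the set $E$ is $\delta$-negligible, while $M\setminus E$ is
$\delta_j$-negligible for all $j\neq i$.

(i) Clearly $w\simeq\delta$. Then $w^\tau\simeq1$, because
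$\mu^\gamma\lesssim\delta\leq\mu^{-\gamma}$ and $\mu^\tau\simeq1$. The bounds on $\phi$ follow
from Lemma \ref{l:int} (i)--(iii).

(ii) The first claim holds since $w=u$ outside $E$. Next, $0\leq u-\phi=Gf_1\lesssim\sigma'$,
and the rescaling of $\sigma'$ tends to zero locally in measure by Lemma \ref{l:int} (vi). So
$\tilde\phi\to\alpha U$ locally in measure. By (i) the function $\tilde\phi$ and the right-hand
side of its equation are locally bounded, and elliptic estimates improve the convergence to
$C^1_{loc}$.

(iii) We apply Lemma \ref{l:int} (iv) three times. It gives
$\int_E\delta^{2^*}\leq\sum_{j\neq i}\int_E\delta_j\delta^q=o(\e_i)$, and also
$\int_E\delta\delta_j^q=(1+o(1))\e_{i,j}$ for $j\neq i$. These imply the first two claims. In
the third one, the indices with $\mu_j=o(\mu)$ contribute $O(\e_i^-)$ since $\mu\leq\rho$. For
the other $j\neq i$ we have $\mu\lesssim\mu_j$, and by Lemma \ref{l:int} (v), for every fixed $A$,
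\[
\int\delta\delta_j^q\,\frac\mu\rho\leq\frac{\e_{i,j}}{A}+\int_{B_{A\mu}(a)}\delta\delta_j^q
=\Big(\frac1A+o(1)\Big)\e_{i,j}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bal}]
Let $x$ be normal coordinates at $a$ and $r=|x|$. Let $\chi(r)$ be a fixed cut-off function,
equal to $1$ near $0$ and supported below the injectivity radius. We let $X$ be one of the
vector fields
\[
X_0=\chi\,r\partial_r,\qquad X_l=\mu\,\chi\,\partial_{x^l}\quad(l=1,\dots,n).
\]
Since $\rho\gtrsim1$ where $\chi\neq1$, we have on all of $M$
\begin{equation}\label{eq:X}
|X|\lesssim\rho,\qquad \nabla X_0=\mathrm{id}+O(\rho^2),\qquad \nabla X_l=O(\mu\rho).
\end{equation}
Put $D\psi=X\psi+\frac{1}{2^*}\psi\dv X$. From $u=\phi+Gf_1$ and $f_0=L\phi$ we get the identity
\begin{equation}\label{eq:poho}
\int f_0\,Du=\int L\phi\,D\phi+\int f_0\,D(Gf_1).
\end{equation}
We evaluate its three terms.

\medskip\noindent{\bf Step 1: the left-hand side.}
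The function $w$ is Lipschitz, and $f_0Du=Kw^pDw$ almost everywhere outside $E$. On $E$ we have
$w=\Lambda\delta$, so $|w^pDw|\lesssim\delta^{2^*}$ there. By Lemma \ref{l:trunc} (iii) and an
integration by parts,
\[
\int f_0\,Du=\int Kw^pDw+o(\e_i)=-\frac{P(X)}{p+1}+o(\e_i),\qquad
P(X)=\int\Big(XK+\frac{\tau}{2^*}K\dv X\Big)w^{p+1}.
\]
Let $\omega=\int w^{p+1}\simeq1$. Recall that $w^{p+1}\lesssim\delta^{2^*}$. As
$X_lK=\mu\,\partial_lK(a)+O(\mu\rho)$, \eqref{eq:X} and \eqref{eq:moments} give
\begin{equation}\label{eq:Pl}
P(X_l)=\omega\,\mu\,\partial_lK(a)+O(\mu^2).
\end{equation}
For $X_0$ we have
\[
X_0K=\chi\,\big(\nabla K(a)\cdot x+\nabla^2K(a)[x,x]\big)+O(\rho^3),\qquad
K\dv X_0=nK(a)+O(\rho).
\]
Lemma \ref{l:trunc} (ii), dominated convergence, the radial symmetry of $U$ and
\eqref{eq:const} show that
\[
\int\chi\,x\,w^{p+1}=o(\mu),\qquad
\int\chi\,\nabla^2K(a)[x,x]\,w^{p+1}=\omega\,\frac{\Delta K(a)}{n-2}\,\mu^2+o(\mu^2).
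\]
Since $n/2^*=\gamma$, it follows that
\begin{equation}\label{eq:P0}
P(X_0)=\omega\Big(\gamma K(a)\,\tau+\frac{\Delta K(a)}{n-2}\,\mu^2\Big)
+o\big(\tau+\mu^2+\mu|\nabla K(a)|\big).
\end{equation}

\medskip\noindent{\bf Step 2: the quadratic term.}
We claim that
\begin{equation}\label{eq:Q}
\int L\phi\,D\phi=O(\mu^2)\ \text{ for } X=X_l,\qquad
\int L\phi\,D\phi=o(\mu^2)\ \text{ for } X=X_0 .
\end{equation}
As $\phi\in W^{2,2}(M)$, we may integrate by parts to obtain
\[
\frac1{c_n}\int L\phi\,D\phi=\int\big(S(\nabla\phi,\nabla\phi)-W\phi^2\big),
\]
where
\[
S(\xi,\xi)=\langle\nabla_\xi X,\xi\rangle-\frac{\dv X}{n}|\xi|^2,\qquad
W=\frac{n-2}{4n}\Delta\dv X+\frac1{c_n}\Big(\frac{R\dv X}{n}+\frac{XR}{2}\Big).
\]
For all our fields $|S|\lesssim\rho^2$ and $|W|\lesssim1$. By Lemma \ref{l:trunc} (i) the
integrand is $O(\delta^2)$, so the integral is $O(\mu^2)$.

Now let $X=X_0$. Near $a$ we have $\nabla_{\partial_r}X_0=\partial_r$ and
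$\dv X_0=n+r\partial_r\log\sqrt{\det g_0}=n-\frac13\Ric_a(x,x)+O(r^3)$. Consequently
\[
S(\partial_r,\partial_r)=\frac{\Ric_a(x,x)}{3n}+O(r^3),\qquad
W(a)=\Big(-\frac{n-2}{6n}+\frac{n-2}{4(n-1)}\Big)R(a)=\frac{n^2-4}{12n(n-1)}R(a).
\]
After rescaling and division by $\mu^2$ the integrand is dominated by $CU^2\in L^1(\R^n)$, and
$\tilde\phi$ converges in $C^1_{loc}$ to the radial function $\alpha U$. Hence
\[
\frac{1}{c_n\mu^2}\int L\phi\,D\phi=\alpha^2R(a)\Big(\frac1{3n^2}\int_{\R^n}|y|^2|\nabla U|^2
-\frac{n^2-4}{12n(n-1)}\int_{\R^n}U^2\Big)+o(1).
\]
The bracket vanishes by \eqref{eq:const}, and \eqref{eq:Q} follows.

\medskip\noindent{\bf Step 3: the interaction term.}
By Fubini's theorem the last term of \eqref{eq:poho} equals $\int f_1H$, where
$H(y)=\int f_0(x)\,D_xG(x,y)\,dx$. By \eqref{eq:X} and \ref{F1}, up to an error
$O(\rho(x)\,d(x,y)^{1-n})$ the kernel $D_xG(x,y)$ equals $\gamma G(x,y)$ for $X_0$ and zero for
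$X_l$. By Lemma \ref{l:int} (ii) we thus have $H=\gamma\phi+O(\mu\delta/\rho)$ for $X_0$ and
$H=O(\mu\delta/\rho)$ for $X_l$. So Lemma \ref{l:trunc} (iii) yields
\begin{equation}\label{eq:H}
\int f_0\,D(Gf_1)=
\begin{cases}
O(\e_i)&\text{for } X=X_l,\\[2pt]
\gamma\int f_1\phi+O(\e_i^-)+o(\e_i)&\text{for } X=X_0 .
\end{cases}
\end{equation}

\medskip
Inserting \eqref{eq:Pl}, \eqref{eq:Q} and \eqref{eq:H} into \eqref{eq:poho} for $l=1,\dots,n$
gives \eqref{eq:T}. The error in \eqref{eq:P0} is therefore $o(\tau+\mu^2+\e_i)$. For $X_0$ the
identity \eqref{eq:poho} then reads
\[
\frac{\omega}{p+1}\Big(\gamma K(a)\,\tau+\frac{\Delta K(a)}{n-2}\,\mu^2\Big)+\gamma\int f_1\phi
=O(\e_i^-)+o(\tau+\mu^2+\e_i).
\]
This is \eqref{eq:D} with $I_i=\frac{p+1}{\omega K(a)}\int f_1\phi$, and $I_i\simeq\e_i$ by
Lemma \ref{l:trunc} (i), (iii).
\end{proof}

\section{Exclusion of towers and clusters}\label{s:proof}

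\begin{proof}[Proof of Theorem \ref{t:main}]
(i) We first show by induction on $i$ that
\begin{equation}\label{eq:ind}
\e_i^-=o(\mu_i^2)\qquad\text{and}\qquad\tau+\e_i\lesssim\mu_i^2 .
\end{equation}
If $\mu_j=o(\mu_i)$, then $j<i$, and so
$\e_{i,j}\simeq\e_{j,i}\leq\e_j\lesssim\mu_j^2=o(\mu_i^2)$. This gives the first claim. The
second one then follows from \eqref{eq:D}, because $\tau\geq0$ and $I_i\gtrsim\e_i$.

By \eqref{eq:T} and \eqref{eq:ind} we have $|\nabla K(a_i)|\lesssim\mu_i$. Since $K$ is Morse,
along a subsequence $d(a_i,x_i)\lesssim\mu_i$ for some critical point $x_i$. If $i\neq j$ and
$\mu_i\simeq\mu_j$, orthogonality forces $x_i\neq x_j$. At every point of $M$ we then have
$\delta_i\lesssim\mu_i^\gamma$ or $\delta_j\lesssim\mu_j^\gamma$, whence by \eqref{eq:moments}
\[
\e_{i,j}\lesssim\mu_i^\gamma\int\delta_j^q+\mu_j^{\gamma q}\int\delta_i
\lesssim\mu_i^{n-2}=o(\mu_i^2).
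\]
Together with \eqref{eq:ind} this shows that $\e_i=o(\mu_i^2)$ whenever $\mu_i\simeq\mu_k$. For
these $i$ the relation \eqref{eq:D} becomes
\begin{equation}\label{eq:rate}
\frac{\tau}{\mu_i^2}\longrightarrow-\frac{2}{(n-2)^2}\frac{\Delta K(x_i)}{K(x_i)} .
\end{equation}
By \eqref{eq:nd} and $\tau\geq0$ the limit is positive. Taking $i=k$ here and $i=1$ in
\eqref{eq:ind} we get
\[
\mu_k^2\simeq\tau\lesssim\mu_1^2 .
\]
So all the scales are comparable. Hence the $x_i$ are distinct, and \eqref{eq:rate} holds with
$\Delta K(x_i)<0$ for every $i$.

\medskip
(ii) The pointwise bounds are Proposition \ref{p:blowup}. As $\tau\simeq\mu_i^2$, we have
$\mu_i^\tau\to1$, and \eqref{eq:height} gives the value of $\alpha_i$. By (i),
$u\simeq\delta_i$ on a fixed neighbourhood of $x_i$. Elliptic estimates then show that the
rescaling of $u$ at $(a_i,\mu_i)$ converges to $\alpha_iU$ in $C^2_{loc}$.

Let $v=u-\sum_i\alpha_i\delta_i$. Then $v\to0$ in $L^2$ by \eqref{eq:moments}, and for fixed $A$
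the $L^2$-norm of $\nabla v$ on the balls $B_{A\mu_i}(a_i)$ tends to zero. Lemma \ref{l:int} (ii)
gives $|\nabla v|\lesssim\sum_i\delta_i/\rho_i$, so the $L^2$-norm of $\nabla v$ outside these
balls is $O(A^{-\gamma})$. Thus $v\to0$ in $W^{1,2}$.

\medskip
(iii) By (ii), $u\to0$ locally uniformly away from the $x_i$. Fix $i$ and drop the index. The
$C^2_{loc}$-convergence provides a local maximum of $u$ at distance $o(\mu)$ from $a$, and we
may take it as the centre $a$. Then $u(a)\to\infty$. Put $\beta=\frac{2}{p-1}$, so that
$\gamma\leq\beta\to\gamma$. Near $a$ we have
$u\lesssim\delta\leq d(a,\cdot)^{-\gamma}\leq d(a,\cdot)^{-\beta}$, which is condition (a) of
Definition \ref{d:simple}.

The critical points of $r^\beta\bar u(r)$ are the zeros of $F(r)=r\bar u'(r)+\beta\bar u(r)$, and
\[
\mu^\gamma F(\mu s)\longrightarrow\alpha\gamma\,(1-s^2)(1+s^2)^{-\frac n2}
\qquad\text{in } C^1_{loc}([0,\infty)).
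\]
So for each fixed $A>1$ and large $m$ there is exactly one zero in $(0,A\mu]$. If (b) failed for
every $r_0$, a subsequence would therefore have zeros $r=r_m\to0$ with $r/\mu\to\infty$. Consider
\[
h(y)=r^{n-2}\mu^{-\gamma}u(\exp_a(ry)).
\]
On compact subsets of $\R^n\setminus\{0\}$ these functions are eventually comparable to
$|y|^{2-n}$, with constants independent of the subset. In the rescaled metric they solve
$-c_n\Delta h=r^2(Ku^{p-1}-R)h$, and $r^2u^{p-1}\lesssim(\mu/r)^2|y|^{-4}\to0$. Hence a
subsequence converges in $C^1_{loc}(\R^n\setminus\{0\})$ to a harmonic function comparable to
$|y|^{2-n}$. Its mean on $\{|y|=s\}$ must be $cs^{2-n}$ with $c>0$. It follows that
\[
r^{n-2}\mu^{-\gamma}F(r)\longrightarrow c\,(2-n+\gamma)<0,
\]
contradicting $F(r)=0$. This proves (b) and completes the proof.
\end{proof}

\section{Appendix}

\subsection{Interactions}

\begin{proof}[Proof of Lemma \ref{l:int}]
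For exponents $0<s<n<t$ we have
\begin{equation}\label{eq:conv}
\int d(x,y)^{-s}\rho(y)^{-t}\,dy\lesssim\mu^{n-t}\rho(x)^{-s}.
\end{equation}
Indeed, on $\{d(x,y)\geq\rho(x)/2\}$ this follows from $\int\rho^{-t}\lesssim\mu^{n-t}$. On the
complement $\rho(y)\geq\rho(x)/2$, since $\rho$ is $1$-Lipschitz, and the integral is
$O(\rho(x)^{n-s-t})$. This suffices because $\rho\geq\mu$. Note that
$\delta^q=\mu^{\frac{n+2}{2}}\rho^{-n-2}$.

(i) The upper bound is \eqref{eq:conv} with $(s,t)=(n-2,n+2)$. For the lower bound, integrate
over $B_\mu(a)$ only, where $d(x,y)\leq2\rho(x)$.

(ii) Use \eqref{eq:conv} with $(s,t)=(n-1,n+1)$. The gradient bound follows from \ref{F1} and
$\rho\geq\mu$.

(iii) Write $\delta^q=\delta^{2^*/n}\mu^{n/2}\rho^{-n}$. H\"older's inequality and
\eqref{eq:conv} with $(s,t)=\big(\frac{n(n-2)}{n-1},\frac{n^2}{n-1}\big)$ give
\[
G(\one_E\delta^q)(x)\lesssim\Big(\int_E\delta^{2^*}\Big)^{\frac1n}\mu^{\frac n2}
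\Big(\int d(x,y)^{-s}\rho(y)^{-t}\,dy\Big)^{\frac{n-1}{n}}
\lesssim\Big(\int_E\delta^{2^*}\Big)^{\frac1n}\delta(x).
\]

(iv) By (i) and the symmetry of $G$, for any set $E$,
\[
\int_E\delta_i\delta_j^q\simeq\int_EG(\delta_i^q)\,\delta_j^q=\int\delta_i^q\,G(\one_E\delta_j^q).
\]
The right-hand side is comparable to $\e_{j,i}$ if $E=M$. By (iii) it is $o(\e_{j,i})$ if $E$ is
$\delta_j$-negligible.

(v) As $\mu_i\lesssim\mu_j\leq\rho_j$, we have $\rho_j\gtrsim\rho_j(a_i)$ on $B_{A\mu_i}(a_i)$.
Hence
\[
\int_{B_{A\mu_i}(a_i)}\delta_j^{2^*}\lesssim\Big(\frac{\mu_i\mu_j}{\rho_j(a_i)^2}\Big)^n
=\Big(\frac{\mu_j}{\mu_i}+\frac{d(a_i,a_j)^2}{\mu_i\mu_j}\Big)^{-n}\longrightarrow0 .
\]

(vi) It is enough to show that $\int\min\{\delta_i,\delta_j\}^{2^*}\to0$, and by symmetry we may
assume that $\mu_i\leq\mu_j$. For fixed $A'$ the integral over $B_{A'\mu_i}(a_i)$ tends to zero
by (v). Outside this ball the integral of $\delta_i^{2^*}$ is at most $C/(A')^{n}$, and $A'$ is
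arbitrary.
\end{proof}

\subsection{Constants}

We have $U^{2^*}=(1+|y|^2)^{-n}$ and $|\nabla U|^2=(n-2)^2|y|^2(1+|y|^2)^{-n}$. The formula
\[
\int_0^\infty\frac{r^{2s-1}\,dr}{(1+r^2)^t}=\frac{\Gamma(s)\Gamma(t-s)}{2\,\Gamma(t)},
\qquad 0<s<t,
\]
applied with $(s,t)=(\frac n2+1,n)$, $(\frac n2,n)$, $(\frac n2+2,n)$ and $(\frac n2,n-2)$, gives
for $n\geq5$
\begin{equation}\label{eq:const}
\int_{\R^n}|y|^2U^{2^*}=\frac{n}{n-2}\int_{\R^n}U^{2^*},\qquad
\int_{\R^n}|y|^2|\nabla U|^2=\frac{n(n^2-4)}{4(n-1)}\int_{\R^n}U^2 .
\end{equation}

\end{document}
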